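\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\tr{\mathop{\rm tr}}
\newcommand{\head}[1]{\bigskip\noindent{\Large\bf #1}\par\nopagebreak\medskip}

\begin{document}

\begin{center}
{\Large\bf Complete Flavour Spectrum of Exotic Meson, \\ Baryon and
Multibaryon States from Duality}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace*{1cm}

\begin{center}
\underbar{\bf Abstract}
\end{center}
\bigskip

Duality requires 4-quark and 5-quark resonances, and quark diagrams
suggest that the sequence goes on. I determine exactly which flavour
multiplets it requires. The assumptions are narrow resonances, exotic
exchanges lying below the $\rho$, and universal couplings of the leading
vector exchanges. With isospin symmetry alone, every allowed isospin must
occur infinitely often for every baryon number, strangeness, charm and
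beauty. With flavour $SU(3)$, every non-singlet multiplet of zero triality
must occur infinitely often for every baryon number. An explicit solution
of the constraints shows that multibaryon singlets are not required, so
the list cannot be enlarged. If duality sets in at a common beam velocity,
the mass of the lightest meson of isospin $I$ is bounded by a linear
function of $I$.

\newpage

\head{Introduction:}

The LHCb experiment has by now reported hidden-charm pentaquarks, a
$\bar c\bar sud$ meson and a doubly charmed tetraquark \cite{lhcb}. One
would like to know how far this list has to go, without committing oneself
to a model of quark binding. I shall answer this question within the Regge
pole and duality formalism, where such states were first predicted.

Duality equates the sum of the $s$-channel resonances, on the average, to
the non-diffractive Regge exchanges \cite{dhs}. Rosner \cite{rosner} and
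Roy and Suzuki \cite{roysuzuki} found that this cannot hold in
baryon-antibaryon scattering without exotic mesons (Baryonia). By
scattering these on baryons, ref.~\cite{roysuzuki} also obtained exotic
baryons in the $\overline{10}$, 27 or higher representations. Roy's review
\cite{roy} describes these predictions and the evidence for low lying
Baryonium exchange. The quark duality diagrams \cite{diagrams} can be
iterated to give dibaryons and still larger states, which Richard calls
the Pandora-box syndrome \cite{richard}. Related schemes rest on broken
exchange degeneracy \cite{broken} or on string junctions \cite{rv}. But a
diagram displays one solution of the duality constraints. It does not show
that a given multiplet is present in every solution, and I know of no
earlier proof of this for the infinite sequence.

The corresponding question has recently been studied for tree-level
gravity \cite{hillman,calisto1,calisto2,half,rodina}. Calisto et al.\
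\cite{calisto2} proved that all the representations generated by a seed
particle occur if the leading exchange is a pure singlet. Without that
assumption there are results on the charge lattice \cite{calisto1},
half-completeness for $SU(2)$ \cite{half}, and completeness conditional on
an empty mass window \cite{rodina}. These theorems do not cover hadrons.
There is no graviton pole in the hadronic sum rules, and the $\rho$ lies as
high as the $f$. Indeed their interference removes whole multiplets, such
as $I=2$ from $\pi\pi$ scattering.

The problem is therefore to control the cancellations between singlet and
adjoint exchange. I shall do this using the positivity of resonance
residues, whose power in duality was stressed by Coon and Geffen
\cite{coon}. The device of rescattering each new state is taken from
\cite{roysuzuki,hillman,calisto1}. The main new step concerns collisions of
large $SU(3)$ multiplets. There positivity reduces the most general
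singlet and octet exchange to a Casimir formula with non-negative
coefficients, which can vanish only on the singlet.

\head{Duality Constraints on Resonance Formation:}

I work in the narrow resonance approximation. The hadrons form multiplets
of the flavour group, isospin or $SU(3)$, and carry additive charges $Q$.
There are finitely many of them below any mass, charge conjugation is a
symmetry, and any hadron may serve as beam or target.

Let $a$ and $b$ be multiplets with flavour spaces $R_a$ and $R_b$. Let
$g_r$ be the amplitude for forming the resonance $r$, regarded as a map
from $R_a\otimes R_b$ to $R_r$. The resonance side of the forward finite
energy sum rule with cutoff $N$ is
\be
G_{ab}(N)=\sum_{(m_a+m_b)^2<m_r^2\le N} g_r^\dagger g_r\ \ge\ 0 ,
\label{G}
\ee
averaged over the spins of $a$ and $b$. This operator commutes with the
flavour group. If it is unbounded on a multiplet $\nu$ as $N\to\infty$,
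there are infinitely many hadrons of type $\nu$ with charges $Q_a+Q_b$.

Decompose $G_{ab}$ according to the flavour exchanged in the $t$-channel.
Let $E_{ab}$ be the exotic part, i.e.\ everything but the singlet and the
adjoint. Write $\alpha\simeq0.5$ for the $\rho$ intercept; only
$\alpha>-1$ is needed. The two assumptions are the following.

\begin{enumerate}
\item[(H1)] {\it Exotic exchanges lie below the $\rho$.} For each pair,
$E_{ab}(N)=o(N^{\alpha+1})$.

\item[(H2)] {\it The leading vector exchanges couple universally}
\cite{univ}. Let $i$ and $i'$ be members of $a$ and $b$ with weights $\mu$
and $\mu'$. Here $\mu=I_3$ for isospin and $\mu=(I_3,\sqrt3\,Y/2)$ for
$SU(3)$. Then the diagonal elements obey
\be
G_{a\bar b}(i,\bar\imath\,')-G_{ab}(i,i')
=\kappa_{ab}\,(\mu\cdot\mu'+\xi_{ab})\,N^{\alpha+1}+o(N^{\alpha+1}),
\label{univ}
\ee
with $\kappa_{ab}>0$. The singlet term $\xi_{ab}=\xi(Q_a,Q_b)$ is a
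positive semidefinite bilinear form in the charges, possibly zero.
\end{enumerate}

The first is supported by the Baryonium intercepts of $-0.5$ to $-1$
collected in \cite{roy}. The second is the usual rule for cross-section
differences. For example, $\xi=\frac32B_aB_b$ with a common $\kappa$ gives
the ratios $5:4:2:1$ for $pp$, $pn$, $Kp$ and $\pi p$. Both are assumed for
all hadrons, exotic ones included. I assume no factorisation, no exchange
degeneracy, no OZI rule, and nothing about the $f$ and $a_2$ couplings.

Call the pair $ab$ {\it active} if $\tr G_{ab}/N^{\alpha+1}$ stays above a
positive constant at large $N$. For an active pair let $W_{ab}$ be any
limit point of $G_{ab}/\tr G_{ab}$. It is positive semidefinite and
non-zero, and by (H1) it contains only singlet and adjoint exchange. {\it
Every multiplet on which $W_{ab}$ does not vanish occurs infinitely often
in the spectrum.}

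Since $G_{a\bar b}\ge0$, eq.~(\ref{univ}) shows that $ab$ is active
whenever $\mu\cdot\mu'+\xi_{ab}<0$ for some members. The weights of a
non-singlet multiplet span the weight space and add up to zero. So two
non-singlets always have members with $\mu\cdot\mu'<0$. Hence a pair of
non-singlets is active in each of these cases:
\begin{enumerate}
\item[(a)] $b=\bar a$, since then $\xi_{ab}\le0$;
\item[(b)] $Q_b=0$, since then $\xi_{ab}=0$;
\item[(c)] the two isospins obey $I_aI_b>\xi_{ab}$; or, for $SU(3)$, both
multiplets have Dynkin labels $(n,n)$ with $n^2>\xi_{ab}$.
\end{enumerate}
In (c) one takes the members of extreme and opposite $I_3$.

\head{Prediction of Exotic States of Every Isospin:}

Let us first use isospin only, so that strange and heavy quarks may have
any mass. The charges are $Q=(B,S,C,B')$, with $B'$ denoting beauty.

\medskip
\noindent{\bf Result 1.} {\it Assume} (H1) {\it and} (H2), {\it and let the
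spectrum contain the $\Delta$ and the strange, charmed and beauty meson
doublets. Then for all integers $B,S,C,B'$ and every $I\ge0$ with
$2I\equiv B+S+C+B'$ (mod 2), there are infinitely many hadron multiplets
with these quantum numbers.}
\medskip

The congruence is obeyed by any system of quarks and antiquarks, so nothing
is left out. The proof starts from the Wigner-Eckart theorem, which gives
\be
G_{ab}=x(N)+y(N)\,{\bf I}_a\cdot{\bf I}_b+E_{ab}.
\label{iso}
\ee
On total isospin $I$ the operator ${\bf I}_a\cdot{\bf I}_b$ has the
eigenvalue
\be
z_I=\tfrac12\left[I(I+1)-I_a(I_a+1)-I_b(I_b+1)\right].
\ee

\begin{enumerate}
\item[1)] For an active pair the eigenvalues of $W_{ab}$ are an affine
function of $z_I$. They are non-negative and not all zero. They are
therefore positive for $|I_a-I_b|<I<I_a+I_b$. Applied to
$\Delta\bar\Delta$ this gives $Q=0$ mesons with $I=1$ and $I=2$, which is
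the original Baryonium prediction.

\item[2)] Let $b$ be a $Q=0$ meson with $I_b>0$. It can be chosen to have
definite $G$-parity, so that $\bar b=b$. For $I_a>0$,
eqs.~(\ref{univ}) and (\ref{iso}) then give
$y=-\frac12\kappa_{ab}N^{\alpha+1}+o(N^{\alpha+1})$. Let $w_I$ be the
eigenvalues of $G_{ab}$, and put $I_m=I_a+I_b$. Since $w_{I_m}\ge0$,
\be
w_I\ \ge\ \tfrac14\kappa_{ab}\left[I_m(I_m+1)-I(I+1)\right]N^{\alpha+1}
+o(N^{\alpha+1}).
\label{lower}
\ee
So every isospin in $|I_a-I_b|\le I<I_a+I_b$ occurs infinitely often,
including the lowest one.

\item[3)] Scatter an $I=2$ meson on a meson of isospin $j\ge2$, both with
$Q=0$. By eq.~(\ref{lower}) this produces isospin $j+1$. Thus $Q=0$ mesons
exist for every integer $j\ge1$.

\item[4)] Suppose the sector $Q$ contains a hadron with $I_a>0$. Given any
$I\ge0$ with $I-I_a$ an integer, scatter this hadron on a $Q=0$ meson of
isospin $I+I_a$. The lowest isospin of the pair is $I$, and it occurs
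infinitely often by eq.~(\ref{lower}). Call such a sector complete.

\item[5)] If $Q$ and $Q'$ are complete, choose hadrons from them with
$I_a,I_b\ge1$ and $I_aI_b>\xi(Q,Q')$. The pair is active by (c). Step 1
gives a hadron of isospin $I_a+I_b-1>0$ in the sector $Q+Q'$, which is then
complete by step 4. The sector $-Q$ is complete by charge conjugation.
\end{enumerate}

The complete sectors thus form a group. It contains the charges of the four
seed multiplets, and these generate all integer $Q$. This proves Result 1.

\head{Prediction of Exotic States in Every \\ Non-singlet $SU(3)$
Multiplet:}

Now take flavour $SU(3)$, with $Q=B$. Hadrons made of light quarks have
zero triality, i.e.\ Dynkin labels $(p,q)$ with $p\equiv q$ (mod 3).

\medskip
\noindent{\bf Result 2.} {\it Assume} (H1) {\it and} (H2), {\it and let the
spectrum contain a baryon decuplet. Then every multiplet $(p,q)\ne(0,0)$ of
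zero triality occurs infinitely often for every integer baryon number.}
\medskip

This does not follow from Result 1, since a given isospin and hypercharge
belong to infinitely many multiplets. Moreover there are now two kinds of
octet coupling, and one collision can contain a multiplet several times.

Let $F^A$ be the generators and $D^A=d^{ABC}F^BF^C$, with repeated octet
indices summed. Every octet operator within an irreducible multiplet is a
combination of $F$ and $D$, and these are independent if $pq\neq0$
\cite{okubo}. Hence for an active pair
\be
W=x+\sum_{k,l}y_{kl}\,X_k^A\otimes Y_l^A ,
\label{W}
\ee
where $X_k$ and $Y_l$ are Hermitian bases of the octet operators on $R_a$
and $R_b$. The coefficients are real and unknown. I shall need the Casimir
operators $C_2=F^AF^A$ and $C_3=F^AD^A$, whose values are
\be
\begin{split}
C_2&=\tfrac13(p^2+q^2+pq)+p+q,\\
C_3&=\tfrac1{18}(p-q)(2p+q+3)(p+2q+3).
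\end{split}
\ee
The proof rests on two lemmas. The first makes the multiplets grow, and the
second fills in everything below them.

\medskip
\noindent{\bf Lemma 1.} {\it Let $R=(p,q)$ and $\sigma=p+q\ge3$. A non-zero
operator of the form (\ref{W}) on $R\otimes\bar R$ is non-zero on at least
one of}
\be
(\sigma,\sigma),\quad(\sigma+1,\sigma-2),\quad(\sigma-2,\sigma+1),\quad
(\sigma-1,\sigma-1).
\label{four}
\ee

Let $|a\rangle$ and $|b\rangle$ be the highest weight states of $R$ and
$\bar R$, and let $\theta=(1,1)$ be the highest root. The states lying
$\theta$ below $|a\rangle|b\rangle$ in weight belong only to the multiplets
(\ref{four}). If $W$ vanished on all four, it would vanish on this whole
weight space. Take any states $v$ and $v'$ lying $\theta$ below $|a\rangle$
and $|b\rangle$ respectively. Then
\be
0=\langle a,v'|W|v,b\rangle\ \propto\ \sum_{k,l}y_{kl}\,
\langle a|X_k^+|v\rangle\,\langle v'|Y_l^-|b\rangle ,
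\label{top}
\ee
where $\pm$ label the octet components of weight $\pm\theta$, and
$X_k^+=(X_k^-)^\dagger$.

The vectors $X_k^-|a\rangle$ are linearly independent. To see this, regard
an octet operator $X$ as an invariant map $8\otimes R\to R$. The product of
the lowest state of $8$ and the highest state of $R$ generates all of
$8\otimes R$: raising operators run through the first factor, after which
lowering operators fill out the second. So $X^-|a\rangle=0$ implies $X=0$.
The same holds for the vectors $Y_l^-|b\rangle$. Eq.~(\ref{top}) therefore
gives $y_{kl}=0$, and then $x=0$ as well. This proves Lemma 1.

\medskip
\noindent{\bf Lemma 2.} {\it Let $R_n$ have both Dynkin labels equal to
$n+O(1)$, with $n$ running to infinity through some set of integers. Let
$W_n$ be non-zero positive semidefinite operators of the form (\ref{W}) on
$R_n\otimes\bar R_n$. Fix a non-singlet $\nu$ of zero triality, and let
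$\bar w_n(\nu)$ be the mean eigenvalue of $W_n$ on the states of type
$\nu$. Then $\bar w_n(\nu)>0$ for all large $n$, and}
\be
1\ \le\ \liminf_{n\to\infty}\frac{\bar w_n(\nu)}{\bar w_n(8)}\ \le\
\limsup_{n\to\infty}\frac{\bar w_n(\nu)}{\bar w_n(8)}\ \le\
\frac{C_2(\nu)}{3}.
\label{ratio}
\ee

The proof has four steps.

\medskip
\noindent 1) {\it Parametrisation.} Identify $R_n\otimes\bar R_n$ with the
matrices $M$ acting on $R_n$, and put $X_1=F/n$, $X_2=D/n^2$. Then $W_nM$
is a real combination of $M$ and the four matrices $X_k^AMX_l^A$. Define
\be
\begin{split}
\Lambda_{kl}M&=n^2\,[X_k^A,[X_l^A,M]]\\
&=n^2\left(2X_k^AX_l^A\,M-X_k^AMX_l^A-X_l^AMX_k^A\right),
\end{split}
\ee
where $X_k^AX_l^A$ is a Casimir operator of $R_n$ and hence a number. These
account for the combinations symmetric in $k,l$. The antisymmetric one is
the cubic Casimir operator of the product space,
\be
C_3M=d^{ABC}[F^A,[F^B,[F^C,M]]]=3\,(F^AMD^A-D^AMF^A).
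\ee
Consequently
\be
W_n=x_0+\sum_{k,l}g_{kl}\Lambda_{kl}+h\,C_3 ,\qquad g_{12}=g_{21}.
\label{param}
\ee
The lemma is unaffected by a positive rescaling of each $W_n$. So normalise
$(x_0,g_{11},g_{12},g_{22},h)$ to unit length. Every subsequence then has a
further subsequence on which this vector converges to a unit vector. It is
enough to prove the lemma on the latter. From now on the five symbols
denote the limiting values.

\medskip
\noindent 2) {\it The limit of large multiplets.} I use the standard
coherent state limit \cite{simon}, in the following elementary form. Write
traceless Hermitian matrices as $z=z^A\lambda^A$, in terms of the Gell-Mann
matrices. Let ${\cal O}$ be the $SU(3)$ orbit of $z_0={\rm diag}(1,0,-1)$,
with its normalised invariant measure. For a polynomial $P(z)$ let $P_n$ be
the matrix obtained by substituting $F^A/n$ for $z^A$, with symmetric
ordering. This substitution commutes with $SU(3)$.

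The matrices $F^A/n$ are bounded, and their commutators are $O(1/n)$. In
the highest weight state their means tend to $z_0^A$. The sum of the
variances of the $F^A$ in this state is $C_2$ minus the square of the
highest weight, which is $O(n)$. So the expectation of any fixed product of
the $F^A/n$ tends to its value at $z_0$. By Schur's lemma, averaging this
expectation over the group gives the normalised trace. Therefore
\be
\frac{\tr P_n^\dagger P'_n}{\dim R_n}\ \longrightarrow\
\int_{\cal O}\bar P P' .
\label{trace}
\ee

Let $T^A=if^{ABC}z^C\partial/\partial z^B$. The commutation relations give,
in operator norm,
\be
n[X_k^A,P_n]=(T_k^AP)_n+O(1/n),\qquad T_1^A=T^A,\quad
T_2^A=2d^{ABC}z^BT^C .
\ee
Moving one commutator across the trace, we get
\be
\sum_{k,l}g_{kl}\,\frac{\tr P_n^\dagger\Lambda_{kl}P_n}{\dim R_n}\
\longrightarrow\ \int_{\cal O}\sum_{k,l}g_{kl}\,
\overline{T_k^AP}\;T_l^AP .
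\label{form}
\ee

At $z_0$ the vector fields $T_k^3$ and $T_k^8$ vanish. For the two
off-diagonal generators connecting flavours $i$ and $j$ one has
$\{z_0,\lambda^A\}=(z_{0,ii}+z_{0,jj})\lambda^A$. Hence $T_2^A$ equals
$T^A$ times $1$, $0$ and $-1$ for the I-spin, V-spin and U-spin pairs
respectively. The integrand of (\ref{form}) at $z_0$ is thus
\be
c_I\sum_{A=1,2}|T^AP|^2+c_V\sum_{A=4,5}|T^AP|^2+c_U\sum_{A=6,7}|T^AP|^2 ,
\label{integrand}
\ee
with
\be
c_I=g_{11}+2g_{12}+g_{22},\quad c_V=g_{11},\quad
c_U=g_{11}-2g_{12}+g_{22}.
\label{c}
\ee
At any other point $uz_0u^\dagger$ it has the same form in the rotated
frame. Note that the three $c$'s determine the $g_{kl}$.

\medskip
\noindent 3) {\it The limiting operator.} The stabiliser of $z_0$ is the
diagonal subgroup. By the Peter-Weyl theorem the functions of type $\nu$ on
${\cal O}$ are therefore spanned by
\be
P(uz_0u^\dagger)=\langle\nu(u)v\,|\,v'\rangle ,
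\label{pw}
\ee
where $v'$ is any state of $\nu$ and $v$ has $I_3=Y=0$. Let $m_\nu\ge1$ be
the dimension of this central weight space. Polynomials are dense among the
functions on ${\cal O}$, and projection on a type $\nu$ preserves them. So
all the functions (\ref{pw}) come from polynomials of type $\nu$.

Choose such polynomials giving an orthonormal basis. By (\ref{trace}) their
matrices $P_n$ are asymptotically orthonormal. A multiplet $\nu$ occurs at
most $m_\nu$ times in any $R\otimes\bar R$ \cite{prv}. Hence for large $n$
these matrices form a basis of the states of type $\nu$.

The rotated derivatives in (\ref{integrand}) act on $v$ as the generators
of $\nu$. On the central states $(F^1)^2+(F^2)^2={\bf I}^2$, and similarly
for U-spin and V-spin. Schur orthogonality then shows that the eigenvalues
of $W_n$ on the states of type $\nu$ tend to those of
\be
L_\nu=x_0+c_I\,{\bf I}^2+c_U\,{\bf U}^2+c_V\,{\bf V}^2+h\,C_3(\nu)
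\label{L}
\ee
on the central weight space, each repeated $\dim\nu$ times. On that space
\be
{\bf I}^2+{\bf U}^2+{\bf V}^2=C_2(\nu).
\label{sum}
\ee

\medskip
\noindent 4) {\it Positivity.} We have $L_\nu\ge0$ for every $\nu$ of zero
triality, always with the same five coefficients. The singlet gives
$x_0\ge0$. For $(3r,0)$ and $(0,3r)$ the cubic Casimir grows as $\pm3r^3$,
while the other terms are $O(r^2)$. So $h=0$.

Next, $(r,r)$ has a central state of isospin $r$. In this state
$\langle{\bf I}^2\rangle=r(r+1)$, and eq.~(\ref{sum}) leaves only
$\langle{\bf U}^2+{\bf V}^2\rangle=r$. Letting $r\to\infty$ gives
$c_I\ge0$. The same argument with U-spin and V-spin gives $c_U,c_V\ge0$.

Permutations of the three flavours preserve the central weight space and
permute ${\bf I}^2$, ${\bf U}^2$ and ${\bf V}^2$. These operators thus have
equal traces on it, and
\be
\bar w_n(\nu)\ \longrightarrow\ x_0+c\,C_2(\nu),\qquad
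c=\tfrac13(c_I+c_U+c_V).
\label{casimir}
\ee
If $x_0$ and $c$ both vanished, all five parameters would vanish by
eq.~(\ref{c}), contrary to their normalisation. So the limit is strictly
positive for every non-singlet. Finally $C_2(\nu)\ge C_2(8)=3$ for such
$\nu$, which gives (\ref{ratio}). This proves Lemma 2.
\medskip

Result 2 now follows by taking the baryon numbers in turn.

\begin{enumerate}
\item[1)] {\it Mesons.} Scatter the decuplet on its antiparticle, then the
resulting meson on its own antiparticle, and so on. All these pairs are
active by (a). By Lemma 1 each step can be chosen to take $p+q=\sigma$ to
at least $2\sigma-2>\sigma$, with $|p-q|\le3$. This gives mesons $R_n$ of
the kind needed in Lemma 2. Applying that lemma to their collisions with
their antiparticles, we obtain every non-singlet $\nu$ at $B=0$.

\item[2)] {\it Baryons.} Scatter the decuplet on a meson $(n,n)$. The pair
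is active by (b), so some multiplet $R_n$ in $10\otimes(n,n)$ occurs at
$B=1$. Its labels are $n+O(1)$. A meson $\bar R_n$ exists by step 1, and it
forms an active pair with this baryon. Lemma 2 gives every non-singlet
$\nu$ at $B=1$.

\item[3)] {\it Multibaryons.} Suppose the result holds at baryon number
$B\geq1$. Scatter an $(n,n)$ of that sector on an $(n,n)$ baryon. For large
$n$ the pair is active by (c), and Lemma 2 gives the result at $B+1$.
Negative baryon numbers follow by charge conjugation.
\end{enumerate}

This proves Result 2. Universality entered only through the activity of the
pairs (a)--(c). The result therefore survives any departure from (H2), such
as a $D$-type vector coupling, which leaves these pairs active.

\head{Status of the Flavour Singlets:}

It remains to see whether the assumptions are consistent, and whether the
singlets have escaped only through a weakness of the proof.

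\medskip
\noindent{\bf Result 3.} {\it The $SU(3)$ constraints} (H1) {\it and} (H2)
{\it have a solution containing the baryon decuplet in which no flavour
singlet has $|B|\ge2$.}
\medskip

By a solution I mean a spectrum and a set of formation amplitudes obeying
the stated constraints. I do not construct amplitudes away from the forward
direction.

It suffices to give a positive semidefinite operator $W_{ab}$ of the form
(\ref{W}) for each pair, obeying the analogue of eq.~(\ref{univ}) and
vanishing on the absent multiplets. Indeed, place at $m^2=\ell=1,2,\dots$
a total of $\ell$ copies of each retained multiplet with $|B|+p+q\le\ell$.
Any positive semidefinite invariant operator is a sum of terms
$g^\dagger g$. So for each pair every sufficiently high level can be given
the strength $(\alpha+1)\ell^\alpha W_{ab}$, and then
$G_{ab}=N^{\alpha+1}W_{ab}+o(N^{\alpha+1})$.

Start with the additive quark-antiquark annihilation rule
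\cite{lipkin,diagrams}. Realise each multiplet of baryon number $B$ as a
traceless tensor with the least possible number of quark and antiquark
indices. Put
\be
W_{ab}=\sum\left(\tfrac16-F\cdot F'\right),
\label{add}
\ee
projected on $R_a\otimes R_b$. The sum runs over the pairs made of a quark
from one hadron and an antiquark from the other. Each term is $\frac32$
times the singlet projector of that pair, so $W_{ab}\ge0$. Only singlets
and octets are exchanged.

A pair of like constituents contributes $\frac16+\langle F\rangle\cdot
\langle F'\rangle$ to the diagonal element of $W_{a\bar b}$. An unlike pair
contributes $\frac16-\langle F\rangle\cdot\langle F'\rangle$ to that of
$W_{ab}$. The difference of the two sums is
$\mu\cdot\mu'+\frac32B_aB_b$, as (H2) requires. The two-flavour version of
this rule likewise shows that the assumptions of Result 1 are consistent.

Each term of (\ref{add}) annihilates a pair. So this solution has no exotic
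resonances in the scattering of ordinary mesons on ordinary mesons or
baryons, and no resonances at all in ordinary baryon-baryon scattering. The
infinite spectrum of Result 2 is thus compatible with the familiar
selection rules.

Now delete the singlets with $|B|\ge2$. A singlet can be formed only if
$R_b=\bar R_a$. Two retained singlets never form a deleted one, since
(\ref{add}) vanishes unless they are a baryon and an antibaryon. For
non-singlets we may add any operator $K$ of the form (\ref{W}) to $W_{ab}$,
provided we add to $W_{a\bar b}$ its transpose in the second factor. This
leaves eq.~(\ref{univ}) unchanged. The transposition sends $F_b$ to
$-F_{\bar b}$ and $D_b$ to $D_{\bar b}$. Conjugate pairs are treated in the
same way. Let $e$ be the singlet eigenvalue of (\ref{add}), and write $C_2$
for $C_2(R_a)$. There are two cases.

\begin{enumerate}
\item[1)] For $p\ne q$ take $K=-e+t\,(C_2+F_a\cdot F_b)$. The bracket is
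half the total Casimir operator, so it is positive except on the singlet.
The crossed bracket $C_2-F_a\cdot F_{\bar b}$ acts on $R_a\otimes R_a$,
which contains no singlet. It is strictly positive, because $F\cdot F$
cannot exceed the square of the highest weight. For large $t$ both channels
are therefore non-negative and the singlet is absent.

\item[2)] For $p=q$ the crossed channel also contains a singlet, with
eigenvalue $e'$. Take
\be
K=-\frac{e+e'}2+\frac{e-e'}{2C_2}\,F_a\cdot F_b+t\,Z,\qquad
Z=\sum_A(D_a^A-D_b^A)^2 .
\ee
If either hadron is self-conjugate then $e=e'$, as consistency demands.
Since $F_a\cdot F_b=-C_2$ and $Z=0$ on the singlet, both singlet
eigenvalues are cancelled. The operator $Z\geq0$ is the same in the two
channels. In matrix language its kernel consists of the matrices commuting
with every $D^A$.

In a real basis of $(p,p)$ the $F^A$ are antisymmetric and the $D^A$ are
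symmetric. So the antisymmetric octet operator $f^{ABC}D^BD^C$ is a
multiple of $F^A$. The multiple is not zero, since
\[
f^{ABC}\tr F^AD^BD^C=\tfrac{3i}2\tr D^AD^A\ne0 .
\]
A matrix in the kernel thus commutes with every $F^A$ and is a singlet. For
large $t$ both channels are again non-negative.
\end{enumerate}

This proves Result 3. At every $|B|\ge2$, the multiplets forced by (H1) and
(H2) are precisely the non-singlets. At $B=0$ and $B=1$ the singlet is an
ordinary $q\bar q$ or $qqq$ multiplet. So Result 2 is the complete list of
the flavour-exotic light quark multiplets required by these constraints.

The same example shows why the hypotheses are needed. The ordinary mesons
alone form a closed solution of (\ref{add}), so a seed beyond them is
necessary. And if one sets $G_{ab}=0$ whenever $a$ or $b$ is exotic, the
spectrum closes on the 4-quark states. Some assumption on the Regge
couplings of the exotics is therefore unavoidable, even for the Pentaquark.

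\head{Status of the Exotic Masses:}

The assumptions (H1) and (H2) are asymptotic and set no mass scale. To
bound the masses one must say at what energy duality sets in. Let us return
to isospin, and let $M_j$ be the mass of the lightest $Q=0$ meson of
isospin $j$. If the beam has Lorentz factor $\gamma$ in the target frame,
the corresponding cutoff is
\be
N=m_a^2+m_b^2+2\gamma\,m_am_b .
\label{cut}
\ee
With the intercepts quoted above, the ratio of Baryonium to normal exchange
falls at least as fast as about $1/\gamma$. This motivates the following
assumption, whose uniformity in $j$ is a new input.

\begin{enumerate}
\item[(H3)] There is a $\gamma>1$ such that, at the cutoff (\ref{cut}),
eq.~(\ref{iso}) has $x>0$ and $\|E_{ab}\|\le x/3$. This is required for
$\Delta\bar\Delta$, and for the lightest $Q=0$ meson of isospin 2 colliding
with the lightest one of any isospin $j\ge2$ that exists.
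\end{enumerate}

\noindent{\bf Result 4.} {\it Under} (H3) {\it alone, $Q=0$ mesons of every
integer isospin $I\ge2$ exist, and}
\be
M_I\ \le\ \sqrt{2+2\gamma}\ \left[1+\gamma\,(I-2)\right]m_\Delta .
\label{mass}
\ee

Suppose two isospins of a pair obey $z_I=\eta\,z_{I'}$ with
$0\le\eta<\frac12$. The unknown $y$ cancels from $w_I-\eta\,w_{I'}$, and
$w_{I'}\ge0$. Hence
\be
w_I\ \ge\ (1-\eta)\,x-(1+\eta)\,\frac x3=\frac23\,(1-2\eta)\,x>0 ,
\ee
so a resonance of isospin $I$ lies below the cutoff.

For $\Delta\bar\Delta$ we have $z_2=-\frac34$ and $z_0=-\frac{15}4$, i.e.\
$\eta=\frac15$. This gives $M_2^2\le(2+2\gamma)m_\Delta^2$. For isospin 2
on isospin $j$ we have $z_{j+1}=j-2$ and $z_{j+2}=2j$, i.e.\
$\eta=\frac12-\frac1j$. This gives
\be
M_{j+1}^2\le M_j^2+M_2^2+2\gamma M_jM_2\le(M_j+\gamma M_2)^2 ,
\ee
and eq.~(\ref{mass}) follows by induction. Thus the infinite isospin tower
survives an exotic exchange as large as a third of the isoscalar one.

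All these results are consequences of narrow resonance duality, which I
have not derived from QCD. They do not fix the spins or widths of
individual states, and they lend no support to any particular peak such as
the $\Theta^+(1540)$ discussed in \cite{roy}. Within this formalism they
give two predictions that hold in every model. (i) The alternative
``$\overline{10}$, 27 or higher'' for the exotic baryons is replaced by a
definite statement: the $\overline{10}$, the 27 and every higher multiplet
of zero triality must all occur, and each has counterparts at every baryon
number. The absence of any one of them would refute (H1) or (H2). (ii) In
the collisions of Lemma 2 no exotic multiplet is asymptotically suppressed.
By eq.~(\ref{ratio}), its mean formation strength per state is at least
that of the octet and at most $C_2/3$ times as large.

\begin{thebibliography}{99}

\bibitem{lhcb} R. Aaij et al.\ (LHCb), Phys. Rev. Lett. 115 (2015) 072001;
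Phys. Rev. Lett. 125 (2020) 242001; Nature Phys. 18 (2022) 751.

\bibitem{dhs} R. Dolen, D. Horn and C. Schmid, Phys. Rev. 166 (1968) 1768;
P.G.O. Freund, Phys. Rev. Lett. 20 (1968) 235; H. Harari, Phys. Rev. Lett.
20 (1968) 1395.

\bibitem{rosner} J.L. Rosner, Phys. Rev. Lett. 21 (1968) 950.

\bibitem{roysuzuki} D.P. Roy and M. Suzuki, Phys. Lett. B28 (1969) 558.

\bibitem{roy} D.P. Roy, {\it History of Exotic Meson (4-quark) and Baryon
(5-quark) States}, hep-ph/0311207.

\bibitem{diagrams} H. Harari, Phys. Rev. Lett. 22 (1969) 562; J.L. Rosner,
Phys. Rev. Lett. 22 (1969) 689.

\bibitem{richard} J.-M. Richard, arXiv:1001.5390 and arXiv:1606.08593.

\bibitem{broken} For Baryonia, exotic baryons and dibaryons on daughter
trajectories, see Phys. Rev. D19 (1979) 3349.

\bibitem{rv} G.C. Rossi and G. Veneziano, arXiv:1603.05830.

\bibitem{hillman} A. Hillman, Y.-t. Huang, L. Rodina and J. Rumbutis, Phys.
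Rev. Lett. 135 (2025) 061604, arXiv:2411.04857.

\bibitem{calisto1} F. Calisto, C. Cheung, G.N. Remmen, F. Sciotti and M.
Tarquini, Phys. Rev. D113 (2026) 106008, arXiv:2512.11955.

\bibitem{calisto2} F. Calisto, C. Cheung, G.N. Remmen, F. Sciotti and M.
Tarquini, arXiv:2605.20319.

\bibitem{half} L.W. Lindwasser, L. Rodina and J. Rumbutis,
arXiv:2610.31665.

\bibitem{rodina} L. Rodina, arXiv:2612.13057.

\bibitem{coon} D.D. Coon and D.A. Geffen, SLAC-PUB-1090 (1972).

\bibitem{univ} J.J. Sakurai, Ann. Phys. 11 (1960) 1; V. Barger and M.H.
Rubin, Phys. Rev. 140 (1965) B1365.

\bibitem{okubo} S. Okubo, Prog. Theor. Phys. 27 (1962) 949.

\bibitem{simon} F.A. Berezin, Commun. Math. Phys. 40 (1975) 153; B. Simon,
Commun. Math. Phys. 71 (1980) 247.

\bibitem{prv} K.R. Parthasarathy, R. Ranga Rao and V.S. Varadarajan, Ann.
Math. 85 (1967) 383.

\bibitem{lipkin} H.J. Lipkin, Phys. Rev. Lett. 16 (1966) 1015.

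\end{thebibliography}

\end{document}
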